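\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\op}[1]{\mathsf{#1}}

\title[Submonoid membership in $\HH^4$]{Undecidability of the submonoid membership problem for the fourth direct power of the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V.~Roman'kov proved that a sufficiently large direct power $\HH^n$ of the integer Heisenberg group $\HH$ contains a finitely generated submonoid with undecidable membership problem. His exponent $n$ depends on the size of a universal Diophantine equation. We prove that $n=4$ suffices. Moreover, every recursively enumerable set of positive integers has the form $\{\alpha\ge 1 : g_1^{\alpha}g_0\in M\}$ for a finitely generated submonoid $M$ and elements $g_0,g_1$ of $\HH^4$. For $n\le 2$ the problem is decidable by results of C.~Bodart and D.~Shafrir, so only the exponent $n=3$ remains open. We show that an algorithm for $\HH^3$ would solve the congruent number problem. Our theorem also gives a submonoid with undecidable membership problem in every free nilpotent group $N_{k,c}$ of rank $k\ge 8$ and class $c\ge 2$.
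\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Let $G$ be a finitely generated group. The submonoid membership problem for $G$ asks whether a given element belongs to the submonoid generated by a given finite set. One can also fix a finitely generated submonoid $M$ and ask only about membership in $M$. Undecidability for one fixed $M$ is the stronger statement. We study these problems for the direct powers of the Heisenberg group $\HH$ of upper unitriangular integer $3\times 3$ matrices.

T.~Colcombet, J.~Ouaknine, P.~Semukhin and J.~Worrell \cite{Col} solved the problem for $\HH$ and asked about its direct powers. Earlier, M.~Lohrey and B.~Steinberg had asked about finitely generated nilpotent groups in general (see \cite{Loh}). V.~Roman'kov showed that the problem is undecidable in free nilpotent groups of large rank \cite{RomIzv} and in $\HH^n$ for large $n$ \cite{Rom}, in both cases for a fixed submonoid. In \cite{Rom} a universal Diophantine equation is broken into elementary relations, and each relation receives its own copies of $\HH$: eight for a multiplication, four for an addition, and one for an equality of variables. As far as we know, no numerical value of $n$ has been published. For the related knapsack problem, undecidability in large powers of $\HH$ is due to D.~K\"onig, M.~Lohrey and G.~Zetzsche \cite{KLZ}, and A.~Mishchenko and A.~Treier \cite{MT} gave the bound $322$ for the number of factors.

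On the positive side, C.~Bodart \cite{Bod} reduced submonoid membership in a nilpotent group to membership in products of submonoids of a subgroup whose commutator subgroup has smaller Hirsch length. D.~Shafrir \cite[Theorem~9]{Sha} deduced that the problem is decidable in every finitely generated nilpotent group $G$ such that $[G,G]$ has Hirsch length at most $2$. In particular, it is decidable in $\HH^2$.

In this paper we prove that $\HH^4$, and hence $\HH^n$ for every $n\ge 4$, contains a fixed finitely generated submonoid with undecidable membership problem (Theorems \ref{th:1} and \ref{th:2}). So the least exponent for which Roman'kov's theorem holds is $3$ or $4$. We do not determine which. We do prove that an algorithm for $\HH^3$ would decide the rational solvability of pairs of diagonal quadratic equations, and in particular would recognize congruent numbers (Proposition \ref{pr:three}). No unconditional algorithm is known for the latter problem; see \cite{Tun,DDM}.

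To keep the exponent small, we let all the elementary relations share the same factors. Section \ref{sec:2} describes an enumerable set by a program with one register, which may be multiplied by an unknown number $T$. Here we use the idea, familiar from the work of Yu.~Matiyasevich and J.~Robinson \cite{MR}, of storing unknowns as the digits of one number and reading equations from the digits of a power of that number. Section \ref{sec:4} interprets a program by a product of submonoids of $\HH^3$. A combination of the three central coordinates turns out to be a sum of squares, and its vanishing checks all the instructions at once, as in the equality case of the Cauchy--Schwarz inequality.

The product of submonoids is converted into a single submonoid in Section \ref{sec:3}. As in \cite{Rom}, commutators with generators that occur only once determine the positions of the other generators. Cutting a word at such generators is also the first step in \cite{Col,Bod}. The new point is that one additional copy of $\HH$ can order arbitrarily many submonoids, provided that their generators point in different directions in one of the existing copies. The construction of Section \ref{sec:4} is designed to meet this condition.

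Throughout, $\N=\{0,1,2,\ldots\}$, and $S^*$ denotes the submonoid generated by a set $S$.

\section{Diophantine equations and register programs}
\label{sec:2}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich (see \cite{Mat}) in the following form. For every recursively enumerable set $A$ of positive integers one can effectively construct an integer polynomial $D$ such that a positive integer $\alpha$ lies in $A$ if and only if the equation $D(\alpha,\zeta_1,\ldots,\zeta_l)=0$ is solvable in integers.

\subsection{Skolem systems and the coefficients of a square}

\begin{lemma}
\label{le:1}
For a recursively enumerable set $A$ of positive integers one can effectively find an integer $E\ge 1$, sets $I\subseteq\{0,\ldots,E-1\}$ and $F\subseteq\{1,\ldots,2E\}$, and integers $\gamma_e$ $(0\le e<E,\ e\notin I)$ with the following property. A positive integer $\alpha$ lies in $A$ if and only if there are integers $x_0,\ldots,x_E$ such that
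\begin{equation}
\label{eq:pattern}
x_E=\alpha,\qquad x_e=\gamma_e\quad (e<E,\ e\notin I),\qquad \pi_e=0\quad (e\in F),
\end{equation}
where $\pi_e$ is the coefficient of $\tau^e$ in $(x_0+x_1\tau+\ldots+x_E\tau^E)^2$.
\end{lemma}

\begin{proof}
Following Skolem \cite{Sko}, introduce a new variable for each intermediate sum and product in the computation of $D$. Express products through squares by $4\zeta\zeta'=(\zeta+\zeta')^2-(\zeta-\zeta')^2$. We get an equivalent system of homogeneous linear equations and equations $\zeta^2=\zeta'$, in which one variable has the prescribed value $\alpha$ and another has the prescribed value $1$.

Replace each equation $\zeta^2=\zeta'$ by $\xi-2\zeta=0$ and $\xi^2-4\zeta'=0$, where $\xi$ is a new variable. Then replace each linear equation $\Lambda=0$ by $\xi^2+2\Lambda=0$, where $\xi$ is a new variable with the prescribed value $0$. After renumbering, we have a system
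\begin{equation}
\label{eq:skolem}
\zeta_s^2+2\sum_{j\ne s}\mu_{sj}\zeta_j=0\qquad (s\in S)
\end{equation}
in variables $\zeta_1,\ldots,\zeta_p$. Here $\mu_{sj}\in\Z$, $S\subseteq\{1,\ldots,p-1\}$, $\zeta_p=\alpha$, and some other variables have prescribed values $0$ or $1$.

Put $e_j=10^j$ and
\[
Z(\tau)=\sum_{j=1}^p\zeta_j\tau^{e_j}+\sum_{s\in S}\sum_{j\ne s}\mu_{sj}\tau^{2e_s-e_j}.
\]
The numbers $e_j$ satisfy no nontrivial integer linear relation with coefficients of absolute value less than $10$. So in the comparisons below we may treat them as a basis of a free abelian group. Comparison of coefficients modulo $2$ shows that the exponents written in $Z$ are pairwise distinct. Consider the ways of writing $2e_s$, $s\in S$, as a sum of two of these exponents.
\begin{itemize}
\item If $e_i+e_j=2e_s$, then $i=j=s$.
\item If $e_i+(2e_{s'}-e_j)=2e_s$, then $i=j$ by parity, and so $s'=s$.
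\item If $(2e_{s'}-e_i)+(2e_{s''}-e_j)=2e_s$, then $i=j$ by parity, and so $e_{s'}+e_{s''}=e_s+e_i$. This is impossible, since $i\ne s'$ and $i=j\ne s''$.
\end{itemize}
Hence the coefficient of $\tau^{2e_s}$ in $Z(\tau)^2$ is the left side of (\ref{eq:skolem}).

All exponents of $Z$ lie in the interval $(-e_p,e_p]$. So $\tau^{e_p}Z(\tau)$ is a polynomial of degree $E=2e_p$ with leading coefficient $\alpha$. Let $I$ consist of the numbers $e_p+e_j$ for which $\zeta_j$ is not prescribed. Let the $\gamma_e$ be the remaining coefficients of degree less than $E$, and let $F=\{2e_p+2e_s: s\in S\}$. Then (\ref{eq:pattern}) is a restatement of (\ref{eq:skolem}).
\end{proof}

\subsection{Register programs}

A \emph{program} is a nonempty finite sequence of the instructions in Table~1, where $\gamma\in\Z$ and $\varepsilon=\pm1$ are constants. It acts on one integer register $r$ and has no loops or branching. The instructions $\op{Record}$ and $\op{Mult}$ also record the value that the register had before the instruction.

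\begin{center}
\medskip
\begin{tabular}{|l|c|c|c|}
\hline
instruction & condition & new value of $r$ & recorded number\\
\hline
$\op{Add}(\gamma)$ & & $r+\gamma$ & \\
$\op{Up}$ & & $r+d$, any $d\in\N$ & \\
$\op{Down}$ & & $r-d$, any $d\in\N$ & \\
$\op{Reset}$ & & $0$ & \\
$\op{Scale}_{\varepsilon}(\gamma)$ & $\varepsilon r\ge 0$ & $\gamma r$ & \\
$\op{Record}$ & $Tr\in\Z$ & $r$ & $r$\\
$\op{Mult}$ & $Tr\in\Z$ & $Tr$ & $r$\\
\hline
\end{tabular}

\smallskip
Table 1.
\medskip
\end{center}

A \emph{run} on the input $\alpha$ consists of a rational number $T\ge 2$ and an execution of the instructions in order, starting from $r=\alpha$. All the conditions must hold, and the final value $\beta$ of the register must satisfy $\beta\ge 1$ and $T\beta\in\Z$. Let $r_1,r_2,\ldots$ be the recorded numbers. The run is \emph{balanced} if $\sum r_i=\beta$. It is \emph{accepting} if
\begin{equation}
\label{eq:accept}
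\sum r_i=\beta\qquad\text{and}\qquad \sum r_i^2=\beta^2 .
\end{equation}
The program \emph{accepts} $\alpha$ if it has an accepting run on $\alpha$.

We use four abbreviations. Their effect is described for an integer $T$.
\begin{itemize}
\item $\op{Set}(\gamma)$ is $\op{Reset};\op{Add}(\gamma)$. It puts $\gamma$ in the register.
\item $\op{Neg}$ is $\op{Scale}_{+}(-1);\op{Record};\op{Scale}_{-}(-1)$. It requires $r\ge0$, records $-r$, and leaves $r$ unchanged.
\item $\op{Shift}$ is $\op{Neg};\op{Mult}$. It requires $r\ge 0$, records $-r$ and $r$, and replaces $r$ by $Tr$.
\item $\op{Digit}$ is $\op{Neg};\op{Up};\op{Record};\op{Record};\op{Down};\op{Neg}$. It replaces $r$ by $r+x$, where $x=d-d'$ and $d,d'\in\N$ are arbitrary subject to $r\ge0$ and $r+x\ge0$. It records $-r$, $r+d$, $r+d$ and $-(r+x)$. The sum of these numbers is $d+d'\ge|x|$. We call $x$ the \emph{digit} and $d+d'$ its \emph{cost}. The cost $|x|$ can always be attained.
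\end{itemize}
An exponent denotes repetition. Starting from the value $r$, the sequence $\op{Shift}^{j}$ records numbers with sum $0$ and with sum of squares
\begin{equation}
\label{eq:geom}
2r^2\,\frac{T^{2j}-1}{T^2-1}.
\end{equation}

\subsection{A program for an enumerable set}

\begin{lemma}
\label{le:2}
For every recursively enumerable set $A$ of positive integers one can effectively construct a program that accepts a positive integer $\alpha$ if and only if $\alpha\in A$.
\end{lemma}

\begin{proof}
Take $E,I,F,\gamma_e$ from Lemma \ref{le:1} and put $k=8E+4$. The program consists of the seven blocks of Table~2, in this order. Each block is a preparation followed by a continuation. The number $N_0$ of instructions $\op{Record}$ and $\op{Mult}$ in the program does not depend on the constant $C$ in block 5. We fix an integer $C$ such that
\[
C\ge 4N_0,\qquad C\ge 16E+17,\qquad C\ge|\gamma_e|\ \text{ for all } e.
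\]

\begin{center}
\medskip
\small
\begin{tabular}{|c|p{5.5cm}|c|p{3.3cm}|}
\hline
 & preparation & value of $r$ & continuation\\
\hline
1 & $\op{Record}$; for $e=E-1,\ldots,0$: \newline ($\op{Shift}^4$, then $\op{Digit}$ if $e\in I$ and $\op{Add}(\gamma_e)$ otherwise); $\op{Scale}_+(2)$ & $2X$ & $\op{Shift}^{3k}$\\
\hline
2 & $\op{Set}(1)$; $\op{Shift}^{k}$; for $e=2E,\ldots,0$: \newline ($\op{Shift}^4$, then $\op{Digit}$ if $e\notin F$) & $T^{2k}+Y$ & $\op{Shift}^{2k}$\\
\hline
3 & $\op{Set}(0)$; $\op{Digit}$ & $\eta_1$ & $\op{Shift}^{4k}$\\
\hline
4 & $\op{Set}(0)$; $\op{Digit}$ & $\eta_2$ & $\op{Shift}^{4k}$\\
\hline
5 & $\op{Set}(2)$; $\op{Shift}$; $\op{Neg}$; \newline $\op{Set}(2C)$; $\op{Up}$; $\op{Record}$ & $d_0$ & none\\
\hline
6 & $\op{Set}(1)$ & $1$ & $\op{Shift}^{3k}$; \newline $(\op{Down};\op{Record};\op{Neg})^4$\\
\hline
7 & $\op{Set}(1)$ & $1$ & $\op{Shift}^{4k}$; $\op{Record}^2$; \newline $\op{Scale}_+(2)$\\
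\hline
\end{tabular}

\smallskip
\normalsize Table 2.
\medskip
\end{center}

Consider a run on an input $\alpha\ge1$. Block 2 records $-1$, so $T$ is an integer. Put $B=T^4$. The third column of Table~2 gives the value of the register after each preparation. In it,
\[
X=\sum_{e=0}^{E}x_eB^e,\qquad Y=\sum_{e=0}^{2E}y_eB^e,\qquad d_0\ge 2C .
\]
Here $x_E=\alpha$, $x_e=\gamma_e$ for $e<E$ outside $I$, and $y_e=0$ for $e\in F$. The other $x_e$ and $y_e$, as well as $\eta_1$ and $\eta_2$, are the digits chosen in the run. The last part of block 6 records $\pm q_1,\ldots,\pm q_4$, where
\[
T^{3k}\ge q_1\ge q_2\ge q_3\ge q_4\ge0 .
\]
The final value is $\beta=2T^{4k}$.

\medskip
\noindent\emph{Balanced runs.} Adding up the recorded numbers, we see that the run is balanced if and only if
\begin{equation}
\label{eq:budget}
\alpha+(\text{total cost of the digits})+d_0=2T .
\end{equation}
Suppose that this holds. Then $T\ge C$, and each of $|x_e|$, $|y_e|$, $|\eta_i|$, $d_0$ and each cost is at most $2T$. Therefore
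\begin{equation}
\label{eq:sizes}
|2X|\le 8T^{4E+1}\le T^{k-2},\qquad |Y|\le 4T^{8E+1}\le T^{k-2}.
\end{equation}
The same estimates apply to the partial sums formed in blocks 1 and 2. Hence every number recorded during a preparation has absolute value at most $2T^{2k}$. The sum $R$ of the squares of these numbers is thus at most $4N_0T^{4k}\le T^{4k+1}$.

Put $\Phi=\sum r_i^2-\beta^2$, $\Delta=T^2-1$ and $\Sigma=q_1^2+\ldots+q_4^2$. By (\ref{eq:geom}),
\begin{align*}
\frac{\Delta}{2}\,\Phi={}&4X^2(T^{6k}-1)+(T^{2k}+Y)^2(T^{4k}-1)+(\eta_1^2+\eta_2^2)(T^{8k}-1)\\
&+(T^{6k}-1)+\Delta\Sigma+(T^{8k}-1)-\Delta T^{8k}+\frac{\Delta}{2}R .
\end{align*}
We rewrite this as
\begin{equation}
\label{eq:main}
\frac{\Delta}{2}\,\Phi=(\eta_1^2+\eta_2^2+3-T^2)\,T^{8k}+(4X^2+2Y+1)\,T^{6k}+\Delta\Sigma+W,
\end{equation}
where
\[
W=Y^2T^{4k}+\frac{\Delta}{2}R-\bigl(4X^2+(T^{2k}+Y)^2+\eta_1^2+\eta_2^2+2\bigr).
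\]
The three parts of $W$ are nonnegative and at most $T^{6k-4}$, $T^{4k+3}$ and $T^{4k+1}$, respectively. Since $k\ge12$, in every balanced run
\begin{equation}
\label{eq:W}
|W|<T^{6k}.
\end{equation}

\medskip
\noindent\emph{If $\alpha$ is accepted, then $\alpha\in A$.} An accepting run is balanced and has $\Phi=0$. We have $0\le\Delta\Sigma\le4T^{6k+2}$, and $|4X^2+2Y+1|\le T^{2k-3}$ by (\ref{eq:sizes}). So the sum of the last three terms of (\ref{eq:main}) has absolute value less than $T^{8k}$. The first term is a multiple of $T^{8k}$, and therefore it vanishes. Now (\ref{eq:main}) and (\ref{eq:W}) give
\begin{equation}
\label{eq:small}
|4X^2+2Y|\le 4T^2+2\le T^3 .
\end{equation}

With $\pi_e$ as in Lemma \ref{le:1}, we have $4X^2+2Y=\sum_{e=0}^{2E}z_eB^e$, where $z_e=4\pi_e+2y_e$ and
\[
|z_e|\le16(E+1)T^2+4T\le T^3 .
\]
If the largest $e$ with $z_e\neq0$ were positive, the absolute value of this sum would be at least $B^e-2T^3B^{e-1}>T^3$, contrary to (\ref{eq:small}). Thus $z_e=0$ for all $e\ge1$. For $e\in F$ we have $y_e=0$, and hence $\pi_e=0$. So (\ref{eq:pattern}) holds and $\alpha\in A$.

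\medskip
\noindent\emph{If $\alpha\in A$, then $\alpha$ is accepted.} Take a solution of (\ref{eq:pattern}). Put $y_0=-2\pi_0-1$ and $y_e=-2\pi_e$ for $e\ge1$. Then $y_e=0$ for $e\in F$, and $4X^2+2Y+1=-1$ whatever $T$ is. For a large integer $h$ put
\[
T=2h^2+2,\qquad \eta_1=T-1,\qquad \eta_2=2h,
\]
so that $\eta_1^2+\eta_2^2+3-T^2=0$. Give each digit its least cost, and define $d_0$ by (\ref{eq:budget}). Then $d_0$ differs from $2h^2-2h$ by a constant independent of $h$, so $d_0\ge2C$ for large $h$. Also, for large $h$ the base $B$ exceeds all $|x_e|$ and $|y_e|$. Hence the register is positive between the steps listed in blocks 1 and 2, and all the sign conditions hold.

With $q_1=\ldots=q_4=0$ we thus obtain a balanced run. Let $\Phi_0$ be its value of $\Phi$. It is even, because $\Phi_0\equiv\sum r_i-\beta=0\pmod 2$. By (\ref{eq:main}) and (\ref{eq:W}),
\[
0<-\frac{\Phi_0}{2}=\frac{T^{6k}-W}{\Delta}<T^{6k}.
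\]
By Lagrange's theorem, $-\Phi_0/2=q_1^2+\ldots+q_4^2$ with integers $T^{3k}\ge q_1\ge\ldots\ge q_4\ge0$. Use these values in block 6 and leave the other blocks unchanged. The run remains balanced, and now $\Phi=\Phi_0+2\Sigma=0$.
\end{proof}

\section{Auxiliary assertions}
\label{sec:3}

We write the elements of $\HH$ as triples of integers with the multiplication
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').
\]
For $x=(a,b,c)$ put $\bar x=(a,b)\in\Z^2$. Then
\begin{equation}
\label{eq:conj}
yxy^{-1}=\bigl(a,\,b,\,c+\det(\bar y,\bar x)\bigr),
\end{equation}
where $\det((a',b'),(a,b))=a'b-b'a$. For $x\in\HH^n$, the $i$-th component is denoted by $x_i=(a_i(x),b_i(x),c_i(x))$.

For every $\sigma\in\Z$ the map
\[
\theta_\sigma:\Z\to\HH,\qquad \theta_\sigma(x)=(x,\,2\sigma x,\,\sigma x^2),
\]
is a homomorphism.

\begin{lemma}
\label{le:3}
Let $\sigma_1,\ldots,\sigma_m$ and $x_0,\ldots,x_m$ be integers with $x_m=0$, and let $w_j=\sigma_j-\sigma_{j+1}$. Then
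\[
\theta_{\sigma_1}(x_0)\prod_{j=1}^m\theta_{\sigma_j}(x_j-x_{j-1})
=\Bigl(0,\ 2\sum_{j=1}^{m-1}w_jx_j,\ \sum_{j=1}^{m-1}w_jx_j^2\Bigr).
\]
\end{lemma}

\begin{proof}
The left side is the product over $j=1,\ldots,m-1$ of the elements
\[
\theta_{\sigma_j}(x_j)\,\theta_{\sigma_{j+1}}(-x_j)=(0,\,2w_jx_j,\,w_jx_j^2).
\]
Triples with first coordinate $0$ are multiplied by adding their coordinates.
\end{proof}

For $n\ge2$ let $K_n$ be the kernel of the homomorphism
\[
\ell:\HH^n\to\Z,\qquad \ell(x)=a_n(x)-a_1(x)-\ldots-a_{n-1}(x).
\]
We call a sequence $S_1,\ldots,S_N$ of nonempty finite subsets of $K_n$ \emph{separated} if there are pairwise distinct open rays $\rho_1,\ldots,\rho_N$ in $\mathbb{R}^2$, starting at the origin, such that $\bar s_1\in\rho_j$ for all $s\in S_j$. Opposite rays are allowed.

The next lemma is a partial converse to Bodart's reduction \cite{Bod}. It passes from a product of submonoids to a single submonoid at the price of one factor $\HH$.

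\begin{lemma}
\label{le:4}
Let $n,N\ge2$, and let $S_1,\ldots,S_N\subset K_n$ be a separated sequence. One can effectively construct a finitely generated submonoid $M$ of $\HH^{n+1}$, a homomorphism $\iota:\HH^n\to\HH^{n+1}$ and an element $z\in\HH^{n+1}$ such that, for all $g\in K_n$,
\[
g\in S_1^*S_2^*\cdots S_N^*\quad\Longleftrightarrow\quad \iota(g)z\in M .
\]
\end{lemma}

\begin{proof}
First we find $h_1,\ldots,h_N\in\Z^2$ such that
\begin{equation}
\label{eq:heights}
\det(h_i-h_j,\bar s_1)>0\qquad\text{for all } i\ne j \text{ and } s\in S_j .
\end{equation}
Let $e_j$ be the unit vector on $\rho_j$. Choose $h_j\in\mathbb{R}^2$ so that $\det(h_j,x)=-\langle e_j,x\rangle$ for all $x$. Then $\det(h_i-h_j,e_j)=1-\langle e_i,e_j\rangle>0$ for $i\ne j$. The inequalities (\ref{eq:heights}) are strict and homogeneous, so they also have an integer solution, which can be found by enumeration.

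Put $Q=N^2$ and $L=2Q^N$. The map $\delta(a,b,c)=(La,Lb,L^2c)$ is an injective endomorphism of $\HH$. Define an injective homomorphism by
\[
\iota(x_1,\ldots,x_n)=(\delta x_1,\ldots,\delta x_n,\delta x_1).
\]
For $j=1,\ldots,N-1$ let $f_j\in\HH^{n+1}$ have $n$-th component $(1,2Q^j,Q^j)$, last component $(h_{j+1}-h_j,\,0)$, and trivial other components. In particular, its first component is trivial. We call the $f_j$ \emph{markers}. Put $z_1=1$, $z_{j+1}=z_jf_j$ and $z=z_N$. Let $M$ be generated by the markers and by the elements
\begin{equation}
\label{eq:gens}
z_j^{-1}\iota(s)z_j\qquad(1\le j\le N,\ s\in S_j).
\end{equation}

If $g=g^{(1)}\cdots g^{(N)}$ with $g^{(j)}\in S_j^*$, then
\[
\iota(g)z=\bigl(z_1^{-1}\iota(g^{(1)})z_1\bigr)f_1\bigl(z_2^{-1}\iota(g^{(2)})z_2\bigr)f_2\cdots f_{N-1}\bigl(z_N^{-1}\iota(g^{(N)})z_N\bigr)\in M.
\]
Conversely, let $g\in K_n$, and let a word $w$ in the generators of $M$ represent $\iota(g)z$.

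\medskip
\noindent\emph{The markers in $w$.} Extend $\ell$ to $\HH^{n+1}$ by ignoring the last component. It is $1$ on each marker, $0$ on the elements (\ref{eq:gens}), and $N-1$ on $\iota(g)z$. So $w$ contains exactly $N-1$ markers, say $f_{j_1},\ldots,f_{j_{N-1}}$ in this order. The $n$-th component of their product is
\begin{equation}
\label{eq:markers}
\Bigl(N-1,\ 2\sum_{i=1}^{N-1}Q^{j_i},\ \sum_{i=1}^{N-1}(2i-1)Q^{j_i}\Bigr),
\end{equation}
and its coordinates lie in $[0,L)$. Reduction of all coordinates modulo $L$ is a homomorphism that kills $\iota(g)$ and the elements (\ref{eq:gens}). Hence (\ref{eq:markers}) is congruent to the $n$-th component of $z=f_1\cdots f_{N-1}$, and so is equal to it.

There are no carries in base $Q$ in the two sums of (\ref{eq:markers}), because $\sum(2i-1)=(N-1)^2<Q$. The first sum shows that each marker occurs once. The second then shows that $j_i=i$ for all $i$. Thus $w=w_1f_1w_2\cdots f_{N-1}w_N$, where the $w_i$ are words in the elements (\ref{eq:gens}), and
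\begin{equation}
\label{eq:slots}
\iota(g)=(z_1w_1z_1^{-1})(z_2w_2z_2^{-1})\cdots(z_Nw_Nz_N^{-1}).
\end{equation}

\medskip
\noindent\emph{The other letters of $w$.} The elements $x\in\HH^{n+1}$ with $\bar x_{n+1}=\bar x_1$ form a normal subgroup that contains the image of $\iota$. On this subgroup $\kappa(x)=c_{n+1}(x)-c_1(x)$ is a homomorphism to $\Z$, and it vanishes on the image of $\iota$.

A letter $z_j^{-1}\iota(s)z_j$ of $w_i$ contributes to (\ref{eq:slots}) the factor $y\,\iota(s)\,y^{-1}$ with $y=z_iz_j^{-1}$. We have $y_1=1$ and $\bar y_{n+1}=h_i-h_j$. By (\ref{eq:conj}), the value of $\kappa$ on this factor is $L\det(h_i-h_j,\bar s_1)$. This is zero if $i=j$, and positive otherwise by (\ref{eq:heights}). The sum of all these values is $\kappa(\iota(g))=0$. So $i=j$ for every letter, and $z_iw_iz_i^{-1}\in\iota(S_i^*)$ for every $i$. Since $\iota$ is injective, $g\in S_1^*\cdots S_N^*$.
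\end{proof}

\section{Constructing a separated product of submonoids that interprets a given program}
\label{sec:4}

Fix a program. We first translate it into walks in the plane $\Z^2$, with coordinates $(u,v)$. The register value $r$ will correspond to the point $(r,0)$.

\medskip
\noindent\textbf{Moves and labels.} A \emph{move} is a set $p+D^*$, where $p\in\Z^2$, the set $D\subset\Z^2$ is finite, and $D^*$ is the additive monoid that it generates. Replace each instruction by one or two labelled moves according to Table~3, and append the two moves of the last row.

\begin{center}
\medskip
\small
\begin{tabular}{|l|l|c|l|c|}
\hline
 & first move & label & second move & label\\
\hline
$\op{Add}(\gamma)$ & $(\gamma,0)+\varnothing^*$ & $\op V$ & & \\
$\op{Up}$ & $\{(1,1),(0,-1)\}^*$ & $\op V$ & & \\
$\op{Down}$ & $\{(-1,1),(0,-1)\}^*$ & $\op V$ & & \\
$\op{Reset}$ & $\{(\pm1,1),(0,-1)\}^*$ & $\op O$ & & \\
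$\op{Scale}_\varepsilon(\gamma)$ & $\{(-\varepsilon,1)\}^*$ & $\op U$ & $\{(\varepsilon\gamma,-1)\}^*$ & $\op V$\\
$\op{Record}$ & $\{(0,\pm1)\}^*$ & $\op P$ & $\{(0,\pm1)\}^*$ & $\op V$\\
$\op{Mult}$ & $\{(0,\pm1)\}^*$ & $\op P$ & $\{(1,-1),(-1,1)\}^*$ & $\op V$\\
\hline
end & $\{(0,\pm1)\}^*$ & $\op P^-$ & $(-1,-1)+\{(0,-1),(-1,-1)\}^*$ & \\
\hline
\end{tabular}

\smallskip
\normalsize Table 3.
\medskip
\end{center}

Let $p_1+D_1^*,\ldots,p_m+D_m^*$ be the resulting moves. Note that $v\ne0$ for every vector $(u,v)$ of every $D_j$. A \emph{walk} on the input $\alpha$ is a sequence of points $s_j=(u_j,v_j)$ such that
\[
s_0=(\alpha,0),\qquad s_j-s_{j-1}\in p_j+D_j^*\quad(1\le j\le m),\qquad s_m=(0,0).
\]
For $1\le j<m$, the label of the $j$-th move assigns to $s_j$ three weights $w_{1j},w_{2j},w_{3j}$ and a \emph{test}, as in Table~4. The tests depend on a rational parameter $t\ge1$. They are not part of the definition of a walk.

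\begin{center}
\medskip
\begin{tabular}{|c|c|c|}
\hline
label & $(w_{1j},w_{2j},w_{3j})$ & test\\
\hline
$\op V$ & $(2,0,0)$ & $v_j=0$\\
$\op U$ & $(0,1,0)$ & $u_j=0$\\
$\op O$ & $(2,1,0)$ & $u_j=v_j=0$\\
$\op P$ & $(1,1,1)$ & $v_j=tu_j$\\
$\op P^-$ & $(-1,-1,-1)$ & $v_j=tu_j$\\
\hline
\end{tabular}

\smallskip
Table 4.
\medskip
\end{center}

Define linear forms on $\Z^2$ by $\lambda_1=v$, $\lambda_2=u$ and $\lambda_3=u+v$.

\begin{lemma}
\label{le:5}
The program accepts $\alpha$ if and only if some walk on $\alpha$ satisfies
\begin{equation}
\label{eq:six}
\sum_{j=1}^{m-1}w_{ij}\lambda_i(s_j)=0\quad\text{and}\quad\sum_{j=1}^{m-1}w_{ij}\lambda_i(s_j)^2=0\qquad(i=1,2,3).
\end{equation}
\end{lemma}

\begin{proof}
Fix a rational $t\ge1$ and put $T=t+1$. We first check that the walks passing all the tests correspond to the runs with parameter $T$. Suppose that an instruction begins at the point $(r,0)$.
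\begin{itemize}
\item $\op{Add}(\gamma)$ leads to $(r+\gamma,0)$.
\item In $\op{Up}$ and $\op{Down}$ the test forces the two vectors to be used the same number $d$ of times. The result is $(r+d,0)$ or $(r-d,0)$.
\item The move of $\op{Reset}$ is all of $\Z^2$, and the test selects $(0,0)$.
\item $\op{Scale}_\varepsilon(\gamma)$ must pass through $(0,\varepsilon r)$ to $(\gamma r,0)$. This is possible exactly when $\varepsilon r\ge0$.
\item $\op{Record}$ and $\op{Mult}$ must pass through $(r,tr)$ to $(r,0)$ and $(Tr,0)$, respectively. This is possible exactly when $Tr\in\Z$.
\end{itemize}
The last move reaches $(0,0)$ exactly from the integer points with $v\ge u\ge1$. So the last two moves must go from $(\beta,0)$ through $(\beta,t\beta)$ to $(0,0)$, which is possible exactly when $\beta\ge1$ and $T\beta\in\Z$. This proves the correspondence.

For a walk that passes the tests, the points labelled $\op V$, $\op U$ or $\op O$ contribute nothing to (\ref{eq:six}). At the other points $\lambda_i(s_j)=\tau_iu_j$, where $(\tau_1,\tau_2,\tau_3)=(t,1,t+1)$. The values $u_j$ are the recorded numbers at the labels $\op P$, and $\beta$ at the label $\op P^-$. So the left sides of (\ref{eq:six}) are
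\[
\tau_i\Bigl(\sum_l r_l-\beta\Bigr)\quad\text{and}\quad\tau_i^2\Bigl(\sum_l r_l^2-\beta^2\Bigr).
\]
Hence, for such a walk, (\ref{eq:six}) is equivalent to (\ref{eq:accept}).

It remains to show that any walk satisfying (\ref{eq:six}) passes all the tests for some rational $t\ge1$. The last move gives $v_{m-1}\ge u_{m-1}\ge1$. Put $t=v_{m-1}/u_{m-1}$, so that the only test labelled $\op P^-$ is passed. Add the three quadratic equations of (\ref{eq:six}) with the coefficients $1+t$, $t+t^2$ and $-t$. By the identity
\[
(1+t)v^2+(t+t^2)u^2-t(u+v)^2=(v-tu)^2,
\]
the point labelled $\op P^-$ contributes $0$, and we obtain
\[
\sum_{\op P}(v_j-tu_j)^2+2(1+t)\sum_{\op V,\,\op O}v_j^2+(t+t^2)\sum_{\op U,\,\op O}u_j^2=0 .
\]
Each sum is taken over the indices with the labels shown. All the terms are nonnegative, so they all vanish, and all the tests are passed.
\end{proof}

\medskip
\noindent\textbf{The submonoids.} For $i=1,2,3$ put $\sigma_{i1}=0$ and $\sigma_{i,j+1}=\sigma_{ij}-w_{ij}$. For $j=1,\ldots,m$ define a homomorphism $\Theta_j:\Z^2\to\HH^3$ by
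\[
\Theta_j(s)=\bigl(\theta_{\sigma_{1j}}(\lambda_1(s)),\ \theta_{\sigma_{2j}}(\lambda_2(s)),\ \theta_{\sigma_{3j}}(\lambda_3(s))\bigr).
\]
Since $\lambda_3=\lambda_1+\lambda_2$, its image lies in $K_3$.

\begin{lemma}
\label{le:6}
One can effectively construct a separated sequence $S_1,\ldots,S_N$ in $K_3$, with $N\ge2$, and elements $f,y\in K_3$ such that the program accepts $\alpha$ if and only if $f^\alpha y\in S_1^*\cdots S_N^*$.
\end{lemma}

\begin{proof}
Put $f=\Theta_1(-1,0)$. Choose vectors $d_j\in p_j+D_j^*$, and put $s_j=(\alpha,0)+d_1+\ldots+d_j$. Consider the equality
\[
f^{-\alpha}\,\Theta_1(d_1)\cdots\Theta_m(d_m)=1 .
\]
The coordinates $a_1$ and $a_2$ show that it implies $s_m=(0,0)$. When $s_m=(0,0)$, Lemma \ref{le:3} applied to each component shows that it is equivalent to (\ref{eq:six}). By Lemma \ref{le:5}, the program accepts $\alpha$ if and only if
\begin{equation}
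\label{eq:product}
f^\alpha\in\Theta_1(p_1)\Theta_1(D_1)^*\cdots\Theta_m(p_m)\Theta_m(D_m)^* .
\end{equation}

Put $y_j=\Theta_1(p_1)\cdots\Theta_j(p_j)$ and $y=y_m^{-1}$. Split $D_j$ into $D_j^+$ and $D_j^-$ according to the sign of $v$, and put $S_j^{\pm}=y_j\Theta_j(D_j^{\pm})y_j^{-1}$. The image of $\Theta_j$ is abelian, so (\ref{eq:product}) is equivalent to
\[
f^\alpha y\in(S_1^+)^*(S_1^-)^*\cdots(S_m^+)^*(S_m^-)^* .
\]
Delete the empty sets from this product. At least two sets remain, namely $S_{m-1}^\pm$. We show that the remaining sequence is separated.

For $s\in S_j^\pm$, the vector $\bar s_1$ is a positive multiple of $\pm(1,2\sigma_{1j})$. The sequence $\sigma_{11},\ldots,\sigma_{1,m-1}$ decreases strictly, except that $\sigma_{1j}=\sigma_{1,j+1}$ when the moves $j$ and $j+1$ form an instruction $\op{Scale}$. In that case $S_j^-$ and $S_{j+1}^+$ are empty, and $S_j^+$ and $S_{j+1}^-$ give opposite rays. Finally, the move $m-2$ has the label $\op V$ or $\op O$, and the move $m-1$ has the label $\op P^-$. Hence $\sigma_{1m}$ lies strictly between $\sigma_{1,m-1}$ and $\sigma_{1,m-2}=\sigma_{1,m-1}+2$, and so differs from all the earlier values. Thus all the rays are distinct.
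\end{proof}

\section{Main results}
\label{sec:5}

\begin{theorem}
\label{th:1}
For every recursively enumerable set $A$ of positive integers one can effectively construct a finitely generated submonoid $M$ of $\HH^4$ and elements $g_0,g_1\in\HH^4$ such that, for every positive integer $\alpha$,
\[
\alpha\in A\quad\Longleftrightarrow\quad g_1^\alpha g_0\in M .
\]
\end{theorem}

\begin{proof}
Take the program given by Lemma \ref{le:2}. Lemma \ref{le:6} gives a separated sequence $S_1,\ldots,S_N$ and elements $f,y\in K_3$ such that $\alpha\in A$ if and only if $f^\alpha y\in S_1^*\cdots S_N^*$. Apply Lemma \ref{le:4} with $n=3$. The last condition becomes $\iota(f)^\alpha\iota(y)z\in M$, so we take $g_1=\iota(f)$ and $g_0=\iota(y)z$.
\end{proof}

\begin{theorem}
\label{th:2}
For every $n\ge4$, the group $\HH^n$ contains a finitely generated submonoid with undecidable membership problem.
\end{theorem}

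\begin{proof}
Apply Theorem \ref{th:1} to a recursively enumerable set that is not recursive, and regard $\HH^4$ as a subgroup of $\HH^n$.
\end{proof}

Together with \cite[Theorem~9]{Sha}, this shows that the submonoid membership problem is decidable in $G=\HH^2$ and undecidable in $G\times G$.

Roman'kov observed in \cite{Rom} that such a submonoid can be lifted to a free nilpotent group. His argument now gives an explicit rank.

\begin{proposition}
\label{pr:free}
For all $k\ge8$ and $c\ge2$, the free nilpotent group $N_{k,c}$ of rank $k$ and class $c$ contains a finitely generated submonoid with undecidable membership problem.
\end{proposition}

\begin{proof}
The group $\HH^4$ has class $2$ and is generated by $8$ elements, so there is an epimorphism $\varphi:N_{k,c}\to\HH^4$. Its kernel is finitely generated, as is every subgroup of $N_{k,c}$. Let $M\subset\HH^4$ be the submonoid of Theorem \ref{th:2}. The monoid $\varphi^{-1}(M)$ is generated by lifts of the generators of $M$, together with the generators of the kernel and their inverses. An element of $\HH^4$ lies in $M$ if and only if a lift of it lies in $\varphi^{-1}(M)$, and a lift can be computed.
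\end{proof}

We turn to the remaining exponent $n=3$. Recall that a positive integer $d$ is \emph{congruent} if it is the area of a right triangle with rational sides. Equivalently, the system
\[
x_2^2+dx_1^2=x_3^2,\qquad x_2^2-dx_1^2=x_4^2
\]
has a rational solution with $x_1\ne0$.

\begin{proposition}
\label{pr:three}
Suppose that the submonoid membership problem for $\HH^3$ is decidable, the submonoid being part of the input. Then there is an algorithm that decides, for given integers $w_{ij}$, whether the system
\begin{equation}
\label{eq:pair}
\sum_{j=1}^pw_{1j}x_j^2=0,\qquad\sum_{j=1}^pw_{2j}x_j^2=0
\end{equation}
has a rational solution with $x_1\ne0$. In particular, the set of congruent numbers is then recursive.
\end{proposition}

\begin{proof}
We may assume that each variable occurs in at least one equation. Adding a multiple of the second equation to the first, we make all $w_{1j}$ nonzero. Rescaling the variables, we arrange that $|w_{1j}|>\sum_{l<j}|w_{1l}|$ for all $j$. By homogeneity, it suffices to look for integer solutions with $x_1\ge1$.

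Put $m=p+1$, $\sigma_{i1}=0$ and $\sigma_{i,j+1}=\sigma_{ij}-w_{ij}$. The numbers $\sigma_{11},\ldots,\sigma_{1m}$ are pairwise distinct. Define
\[
t_j=\bigl(\theta_{\sigma_{1j}}(1),\theta_{\sigma_{2j}}(1)\bigr)\in K_2\qquad(1\le j\le m)
\]
and
\[
S_+=\bigl\{\bigl((0,1,0),(0,\pm1,0)\bigr)\bigr\},\qquad S_-=\bigl\{\bigl((0,-1,0),(0,0,0)\bigr)\bigr\}.
\]
The product $S_+^*S_-^*$ consists of all elements $((0,b,0),(0,b',0))$. Consider the condition
\begin{equation}
\label{eq:last}
t_1^{-1}\in\{t_1\}^*\,\{t_2\}^*\{t_2^{-1}\}^*\cdots\{t_m\}^*\{t_m^{-1}\}^*\,S_+^*S_-^* .
\end{equation}
It says that $t_1^{x_1}t_2^{x_2-x_1}\cdots t_m^{x_m-x_{m-1}}$ lies in the group $S_+^*S_-^*$ for some integers $x_j$ with $x_1\ge1$. The coordinate $a_1$ forces $x_m=0$. By Lemma \ref{le:3} with $x_0=0$, the remaining requirement is exactly (\ref{eq:pair}).

The sets in (\ref{eq:last}) form a separated sequence, since their rays are spanned by distinct vectors among $\pm(1,2\sigma_{1j})$ and $(0,\pm1)$. Lemma \ref{le:4} with $n=2$ converts (\ref{eq:last}) into an instance of the submonoid membership problem for $\HH^3$.
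\end{proof}

Thus the least $n$ for which $\HH^n$ contains a finitely generated submonoid with undecidable membership problem is $3$ or $4$. We leave open which of the two values it is. By Proposition \ref{pr:three}, showing that it is $4$ by a uniform algorithm for $\HH^3$ would also solve the congruent number problem.

\end{document}
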